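\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Free algebras of covariants]{Affine homogeneous spaces and modules\\ with a free algebra of covariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion for the quotient of a factorial affine $G$-variety without invariants by a maximal unipotent subgroup of a semisimple group $G$ to be an affine space. We classify the simply connected affine homogeneous spaces, of arbitrary complexity, whose quotient is an affine space, and we extend Brion's classification of such modules from simple groups to all semisimple groups.
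\end{abstract}

\maketitle
\sloppy

\section{Introduction}

Let $G$ be a simply connected semisimple complex algebraic group with a Borel subgroup $B=TU$. An irreducible affine $G$-variety $X$ has a finitely generated \textit{algebra of covariants} $A(X)=\CC[X]^U$, and hence a quotient morphism
$$
\pi_U\colon X\to Y=\Spec A(X).
$$
The eigenvectors of $T$ in $A(X)$ will be called \textit{covariants}. The quotient can be good in two classical senses: $\pi_U$ may be equidimensional, and $Y$ may be an affine space. Avdeev~\cite{Av2} characterized the first property for affine spherical homogeneous spaces. We study the second one, without assuming sphericity. It means that $A(X)$ is \textit{free}, that is, a polynomial algebra. For a homogeneous space, the multiplicities of all simple $G$-modules in $\CC[X]$ are then the coefficients of $\prod(1-e^{\lambda_i})^{-1}$, where the $\lambda_i$ are the weights of the generators.

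There is one standard source of examples. Let $H\subset G$ be a connected semisimple subgroup. We say that $G/H$ is \textit{of spherical type} if $G/HS$ is spherical for some torus $S$ centralizing $H$. Similarly, a $G$-module is of spherical type if it is spherical under $G\times S$, where the torus $S$ rescales the irreducible summands. In both cases $A(X)$ is factorial and has a grading with components of dimension at most one, so it is free (see \cite[Theorem~1]{Av1}). These spaces are known from \cite{Kr}, \cite{Mi}, \cite{Br3}, \cite{Ya}, and these modules from \cite{Ka}, \cite{BR}, \cite{Le}.

Much less is known beyond this class. Brion \cite{Br1}, \cite{Br2} classified the modules of simple groups with a free algebra of covariants. The affine homogeneous spaces of complexity one were classified by Panyushev~\cite{Pa1} and by Arzhantsev and Chuvashova~\cite{AC}. (The \textit{complexity} is the codimension of a generic $B$-orbit.)

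Our aim is to find all the remaining examples. We start with a criterion. For a dominant weight $\kappa$, let $P_\kappa\supset B$ be the stabilizer of the highest weight line in the simple module $V(\kappa)$.

\begin{theorem}\label{th_crit}
Let $X$ be a factorial affine $G$-variety with $\CC[X]^G=\CC$. Let $f_1,\dots,f_N$ be pairwise nonproportional prime covariants, and let $\kappa$ be the sum of their weights. Then $f_1,\dots,f_N$ freely generate $A(X)$ if and only if

\textup{(a)} $\langle\kappa,\alpha^\vee\rangle\le2$ for every simple root $\alpha$, and

\textup{(b)} $N=\dim X-\dim G/P_\kappa$.
\end{theorem}

The main result of the paper is the following classification.

\begin{theorem}\label{th_main}
Let $H\subset G$ be a connected semisimple subgroup. The algebra $A(G/H)$ is free if and only if $G/H$ is a direct product of spaces of spherical type and spaces from Table~\textup{\ref{tab}}.
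\end{theorem}

\begin{table}[ht]
\caption{}\label{tab}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|l|l|l|c|}
\hline
 & $G$ & $H$ & Weights of the generators & $c$\\ \hline
1 & $\SL_n$, $n\ge5$ & $\SL_{n-2}$ & $\om_1^{[2]},\om_2,\om_{n-2},\om_{n-1}^{[2]}$ & 2\\ \hline
2 & $\SL_{2n+2}$, $n\ge1$ & $\Sp_{2n}$ & $\om_1^{[2]},\dots,\om_{2n+1}^{[2]}$ & $2n+1$\\ \hline
3 & $\SL_6$ & $\Sp_4\times\SL_2$ & $\om_2^{[2]},\om_4^{[2]},\Delta(\om_1,\om_3,\om_5)$ & 2\\ \hline
4 & $\Sp_{2a+2b+2}$, $a\ge b\ge1$ & $\Sp_{2a}\times\Sp_{2b}$ & $\om_1^{[2]},\dots,\om_{2b+1}^{[2]},\om_{2b+2}$ & $2b+1$\\ \hline
5 & $\Sp_{2n}$, $n\ge3$ & $\Sp_{2n-4}\times\SL_2\times\SL_2$ & $\om_2^{[2]},\om_4,\om_1+\om_3$ & 1\\ \hline
6 & $\Sp_{2n}$, $n\ge5$ & $\Sp_{2n-6}\times\Sp_4\times\SL_2$ & $\om_2^{[2]},\om_4^{[2]},\om_6,\Delta(\om_1,\om_3,\om_5)$ & 2\\ \hline
7 & $\Spin_{2n+2}$, $n\ge3$ & $\SL_n$ & $\om_1^{[2]},\dots,\om_{n+1}^{[2]}$ & $n+1$\\ \hline
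8 & $\Spin_9$ & $\mathsf G_2$ & $\om_1^{[2]},\om_2,\om_3,\om_4^{[2]}$ & 2\\ \hline
9 & $\mathsf F_4$ & $\Spin_8$ & $\om_3,\om_4^{[2]}$ & 1\\ \hline
10 & $\mathsf E_6$ & $\Spin_9$ & $\om_1^{[2]},\om_2,\om_3,\om_5,\om_6^{[2]}$ & 2\\ \hline
11 & $\Sp_{2n}\times\Sp_{2m}$, & $\Sp_{2n-4}\times\SL_2$ & $\om_2^{[2]},\om_4,\ph_2,\Delta(\om_1,\om_3,\ph_1)$ & 1\\
 & $n\ge3$, $m\ge1$ & \quad${}\times\SL_2\times\Sp_{2m-2}$ & & \\ \hline
\end{tabular}
\end{table}

In the table, $c$ is the complexity, $\om^{[2]}$ stands for two generators of weight $\om$, and $\Delta(\lambda,\mu,\nu)$ stands for $\lambda+\mu$, $\lambda+\nu$, $\mu+\nu$. Fundamental weights whose index exceeds the rank are to be omitted. The embeddings in rows 1--6 are block diagonal. In rows 7, 8, 9, 10 they are the standard ones through $\Spin_{2n}$, $\Spin_7$, $\Spin_9$, $\Spin_{10}$, respectively. In row~11 the second copy of $\SL_2$ is embedded diagonally in both factors of~$G$.

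Other reductive subgroups are reduced to the semisimple case.

\begin{theorem}\label{th_red}
Let $H\subset G$ be a reductive subgroup and let $H_1$ be the derived subgroup of $H^0$.

\textup{(a)} If $A(G/H)$ is free, then so is $A(G/H_1)$.

\textup{(b)} Suppose $H$ is connected and $A(G/H_1)$ is free. Then $A(G/H)$ is free if and only if the nonzero weights of the torus $H/H_1$ on the generators of $A(G/H_1)$, listed with multiplicities, are $\pm\chi_1,\dots,\pm\chi_d$ with $\chi_1,\dots,\chi_d$ linearly independent.
\end{theorem}

The torus actions in (b) are those called excellent in \cite[\S\,6]{Av2}. Theorems \ref{th_main} and~\ref{th_red} settle the problem for all simply connected affine homogeneous spaces. For disconnected $H$ they reduce it to a question on the linear action of the group $H/H_1$, a finite extension of a torus. We do not classify nonreductive stabilizers.

\begin{corollary}\label{cor_br}
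Let $H\subset G$ be a connected reductive subgroup with a maximal unipotent subgroup $U_H$. The branching algebra $\bigoplus_\lambda V(\lambda)^{U_H}$ is free if and only if $(G,H_1)$ is a direct product of pairs of the forms $(K,K)$, $(\SL_{n+1},\SL_n)$ with $n\ge1$, and $(\Spin_{n+1},\Spin_n)$ with $n\ge3$.
\end{corollary}

The same method applies to linear actions. We call a $G$-module $V$ \textit{indecomposable} if $V^G=0$, the kernel of the action is finite, and there is no nontrivial decomposition $G=G_1\times G_2$, $V=V_1\oplus V_2$ with $G_i$ acting only on $V_i$. Only such modules need to be considered, and for simple $G$ the answer is Brion's.

\begin{theorem}\label{th_mod}
Let $V$ be an indecomposable module of a nonsimple group $G$. The algebra $A(V)$ is free if and only if either $V$ is of spherical type or, up to an automorphism, $G=\SL_4\times\SL_2$ and $V=(\CC^4\otimes\CC^2)\oplus\Lambda^2\CC^4$.
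\end{theorem}

\begin{remark}
Bounds like (a) in Theorem~\ref{th_crit} were obtained from the symmetry of Poincar\'e series, by Brion~\cite{Br1} for modules and by Panyushev \cite[Ch.~5]{Pa2} for factorial cones with rational singularities. In the spherical case (a) reflects the fact that a simple root moves at most two colors~\cite{Lu}, and a related test for generators is \cite[Theorem~7]{Av1}. For irreducible $V$ in Theorem~\ref{th_mod}, compare~\cite{Br2}. Several rows of Table~\ref{tab} occur, possibly after adding a torus, among the spaces of complexity one in \cite{Pa1}, \cite{AC}. The point of Theorem~\ref{th_main} is that the table is complete in every complexity.
\end{remark}

\begin{remark}
In rows 2 and 7, and in row 4 with $a=b$, we have $\dim V(\sum k_i\om_i)^H=\prod(k_i+1)$. By \cite[\S\,1]{Pa3}, the $G$-module $\CC[G/H]$ is then isomorphic to $\CC[G/[U,U]]$.
\end{remark}

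In \S\,\ref{s_br} we study the covariants attached to one simple root, and in \S\,\ref{s_crit} we deduce Theorem~\ref{th_crit}. Theorem~\ref{th_red} is proved in \S\,\ref{s_red}. The proof of Theorem~\ref{th_main} occupies \S\S\,\ref{s_tab}--\ref{s_nonsimple}: we verify the table, and then show that it is complete, first for simple and then for nonsimple groups. Theorem~\ref{th_mod} is proved in \S\,\ref{s_mod}.

\section{Conventions and notation}\label{s_not}

Pairs $(G,H)$ are considered up to isomorphism. Fundamental weights are numbered as in Bourbaki. For a product of groups we write $\om_i$, $\ph_i$, $\psi_i$ for the fundamental weights of different factors. The highest root of a simple group is denoted by~$\theta$.

We write $A=A(X)=\bigoplus A_\lambda$. If $\CC[X]$ is factorial, then the prime factors of a covariant are covariants and $A$ is factorial \cite[Theorem~3.17]{PV}. This applies to modules, and to $G/H$ with $H$ connected and semisimple. For reductive $H$ we have $A(G/H)_\lambda\simeq (V(\lambda)^*)^H$, and we put
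$$
m(\lambda)=\dim A(G/H)_\lambda=\dim V(\lambda)^H .
$$

For a simple root $\alpha$ and a covariant $x$ of weight $\lambda$, put $\deg_\alpha x=\langle\lambda,\alpha^\vee\rangle$. If this number is positive, we say that $x$ and $\lambda$ \textit{involve} $\alpha$, or the corresponding fundamental weight. The subalgebra of elements of $\alpha$-degree zero is denoted by $A^\alpha$.

In all our applications $A$ is positively graded. If it is free, we can therefore fix homogeneous free generators, called the \textit{basic covariants}. For a set $I$ of fundamental weights, the sum of the $A_\lambda$ over all $\lambda$ in the span of $I$ is then freely generated by the basic covariants it contains.

\section{Brackets of covariants}\label{s_br}

In this section $X$ is factorial. Fix a simple root $\alpha$ and write $\deg=\deg_\alpha$. Root vectors for $\alpha$ and $-\alpha$ act on $\CC[X]$ by derivations $\delta$ and $\partial$. We normalize them so that $\delta\partial x=dx$ and $\delta\partial^2x=2(d-1)\partial x$ for a covariant $x$ of degree~$d$. The derivation $\partial$ kills $A^\alpha$ and commutes with the root vectors of the other simple roots. Hence, for covariants $x,y$ of weights $\lambda,\mu$ and degrees $d,d'$, the classical transvectants
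$$
[x,y]_\alpha=d\,x\,\partial y-d'y\,\partial x,\qquad
h_\alpha(x)=d\,x\,\partial^2x-(d-1)(\partial x)^2
$$
lie in $A_{\lambda+\mu-\alpha}$ and $A_{2\lambda-2\alpha}$, respectively. Any three covariants satisfy
\begin{equation}\label{e_id}
(\deg z)\,z\,[x,y]_\alpha=(\deg x)\,x\,[z,y]_\alpha+(\deg y)\,y\,[x,z]_\alpha .
\end{equation}

\begin{lemma}\label{l_key}
Let $x$ be a prime covariant involving $\alpha$.

\textup{(a)} $\partial x\notin x\,\CC[X]+A$.

\textup{(b)} If $y$ is a prime covariant involving $\alpha$ and not associated with $x$, then $[x,y]_\alpha\notin xA+yA$. Moreover, $x,y$ are algebraically independent over $A^\alpha$.
\end{lemma}

\begin{proof}
(a) If $\partial x=xu+a$ with $a\in A$, then applying $\delta$ gives $\delta u=d$. But the image of $\delta$ contains no nonzero constant, since $\CC[X]$ is a semisimple $\mathfrak{sl}_2$-module.

(b) If $[x,y]_\alpha=ax+by$ with $a,b\in A$, then $x$ divides $y(d'\partial x+b)$, contrary to~(a). A homogeneous relation between $x$ and $y$ over $A^\alpha$ would make $x^{d'}/y^d$ algebraic over $A^\alpha$. This function would then be killed by $\partial$, which means that $[x,y]_\alpha=0$.
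\end{proof}

\begin{proposition}\label{p_rules}
Suppose that $A$ is free.

\textup{(a)} For each simple root $\alpha$, the sum of the $\alpha$-degrees of all basic covariants is at most~$2$.

\textup{(b)} Let two basic covariants $x,y$ involve $\alpha$, and let $x$ also involve $\beta\ne\alpha$. Then $y$ does not involve $\beta$. There is a third basic covariant involving $\beta$, and it divides the nonzero element $[x,y]_\alpha$.
\end{proposition}

\begin{proof}
Suppose that $x$ is the only basic covariant involving $\alpha$ and that $d\ge2$. By Lemma~\ref{l_key}(a), $x$ does not divide $h_\alpha(x)$. So the degree $2d-4$ of $h_\alpha(x)$ is zero.

Now let two basic covariants $x,y$ involve $\alpha$. The ideal $J=xA+yA$ is prime and does not contain $w=[x,y]_\alpha$. By~\eqref{e_id}, it contains every covariant involving $\alpha$. Hence no third basic covariant involves $\alpha$, and $0=\deg w=d+d'-2$. This proves~(a).

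The monomials of $w$ contain neither $x$ nor $y$, whereas $\deg_\beta w\ge\deg_\beta x>0$. So each of them contains another basic covariant involving $\beta$. Together with (a), this proves~(b).
\end{proof}

We call $\alpha$, or its fundamental weight, \textit{saturated} if the sum in (a) equals~$2$. Part (b) shows that neither of the following can be a triple of weights of basic covariants:
\begin{align}
&\om_1+\om_{m-1},\ \ \om_1+\ph_1,\ \ \om_{m-1}+\ph_{n-1}&&(\SL_m\times\SL_n,\ m,n\ge3);\label{e_t1}\\
&\om_3+\ph_1,\ \ \om_1+\ph_1,\ \ \om_3+\ph_3&&(\text{types $\mathsf A$ or $\mathsf C$, ranks}\ge3).\label{e_t2}
\end{align}
Indeed, the bracket of the first two has weight $\om_2+\om_{m-1}+\ph_1$ or $\om_1+\om_3+\ph_2$, so it is not divisible by the third.

\begin{lemma}\label{l_indep}
Pairwise nonassociated prime covariants $f_i$ of nonzero weights that satisfy condition \textup{(a)} of Theorem~\textup{\ref{th_crit}} are algebraically independent over $\CC[X]^G$.
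\end{lemma}

\begin{proof}
Take a nontrivial relation containing as few of the $f_i$ as possible, and a root $\alpha$ involved in one of them. At most two $f_i$ involve $\alpha$. They are algebraically independent over $A^\alpha$, by the grading or by Lemma~\ref{l_key}(b). The coefficients of the relation with respect to these variables are therefore relations in fewer variables, a contradiction.
\end{proof}

\section{Proof of the criterion}\label{s_crit}

The next lemma does not require $X$ to be factorial.

\begin{lemma}\label{l_loc}
If $f$ is a covariant of weight $\kappa$, then $\dim A\le\dim X-\dim G/P_\kappa$. If $A$ is free and $f$ is the product of its $N$ basic covariants, then
$$
X_f=\{f\ne0\}\simeq\CC^{\dim G/P_\kappa}\times(\CC^\times)^N .
$$
\end{lemma}

\begin{proof}
Let $P_\kappa=LP_u$ be the Levi decomposition with $L\supset T$. By the local structure theorem~\cite{BLV}, $X_f\simeq P_u\times Z$ for an affine $L$-variety $Z$. Thus $A[f^{-1}]=\CC[Z]^{U\cap L}$, which gives the inequality. In the second situation all weights of $A[f^{-1}]$ vanish on the coroots of~$L$. So $[L,L]$ acts trivially on $Z$, and $\CC[Z]=A[f^{-1}]$.
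\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th_crit}}]
The conditions are necessary by Proposition~\ref{p_rules} and Lemma~\ref{l_loc}. Assume that they hold. By Lemmas \ref{l_indep} and~\ref{l_loc}, the algebra $C=\CC[f_1,\dots,f_N]$ is free and $\dim A=N$.

Let $\alpha$ be involved in $\kappa$, and put $C^\alpha=C\cap A^\alpha$. Suppose that just one $f_i$, say $x$, involves $\alpha$. Then $\dim A^\alpha\ge N-1$. By Lemma~\ref{l_key}(b) no other prime covariant involves $\alpha$, so $A=A^\alpha[x]$. Suppose instead that two of the $f_i$, say $x$ and $y$, involve $\alpha$. Both have degree~$1$, so $w=[x,y]_\alpha$ is a nonzero element of $A^\alpha$. Induction on $\deg z$ in \eqref{e_id} gives $A[w^{-1}]=A^\alpha[w^{-1}][x,y]$.

In both cases the adjoined variables are algebraically independent over $A^\alpha$, so $A^\alpha$ is algebraic over $C^\alpha$. Choose a nonzero $c_\alpha\in C^\alpha$ such that $A^\alpha[c_\alpha^{-1}]$ is finite and \'etale over $C^\alpha[c_\alpha^{-1}]$ and, in the second case, contains $w^{-1}$. Then the morphism $Y\to\Spec C=\CC^N$ is finite and \'etale over $\{c_\alpha\ne0\}$.

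Let $\Omega\subset\CC^N$ be the largest open set over which this morphism is finite and \'etale. It is $T$-stable. A prime divisor in its complement is given by a $T$-eigenvector of $C$ dividing every $c_\alpha$. This eigenvector has weight zero and so is constant, which is absurd. Thus the complement of $\Omega$ has codimension at least~$2$, and $\Omega$ is simply connected. Since $Y$ is irreducible, the morphism is an isomorphism over $\Omega$. Hence $A\subset\CC[\Omega]=C$.
\end{proof}

\begin{corollary}
If $H$ is connected and semisimple and $A(G/H)$ is free, then $m(\om)\le2$ for every fundamental weight $\om$, and
\begin{equation}\label{e_dim}
\dim H\ge\dim U-\tfrac12\textstyle\sum_\om m(\om)\ge\dim U-\rk G .
\end{equation}
\end{corollary}

\begin{proof}
Exactly $m(\om)$ basic covariants have weight $\om$. Summing condition (a) over the simple roots gives $2N-\sum m(\om)\le2\rk G$. Condition (b) gives $N\ge\dim U+\rk G-\dim H$.
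\end{proof}

\section{Reduction to the case of a semisimple stabilizer}\label{s_red}

Here we prove Theorem~\ref{th_red}. Let $H$ be reductive, let $H_0$ be the intersection of the kernels of its characters, and suppose that $A=A(G/H)$ is free.

Let $\mathcal M$ be the semigroup of nonzero $(B\times H)$-semi-invariant functions on $G$, taken up to scalars. It spans $A(G/H_0)$. Write $\chi(f)$ for the $H$-character of $f\in\mathcal M$, so that the covariants of $G/H$ are the elements with $\chi=0$. Since $\CC[G]$ is factorial, $\mathcal M$ is free. Its basis $\mathcal P$ consists of the products of $H$-orbits of primes, and the primes in one orbit have the same $B$-weight. Call $p\in\mathcal P$ \textit{charged} if $\chi(p)\ne0$.

Choose a compact real form of $G$ containing a maximal compact subgroup of $H$. Complex conjugation of functions with respect to this form, followed by a left translation, induces an involution $f\mapsto\bar f$ of $\mathcal M$ with $\chi(\bar f)=-\chi(f)$. (For spherical $H$, compare \cite[Lemma~2]{Av2}.)

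Let $x$ be a covariant that is prime in $A$ but does not belong to $\mathcal P$. Write $x=pa$ with $p\in\mathcal P$ and $a\ne1$. The equality $x\bar x=(p\bar p)(a\bar a)$ in the factorial ring $A$ shows that $p\bar p$ equals $x$ or $\bar x$. As $p\bar p$ is self-conjugate, $x=p\bar p$. We conclude:
\begin{itemize}
\item[$(*)$] every element of $\mathcal M$ with $\chi=0$ is a product of uncharged elements of $\mathcal P$ and of elements $p\bar p$ with $p$ charged.
\end{itemize}

Let $p$ be charged and involve $\alpha$. Since $p\bar p\in A$, some basic covariant $y$ of $A$ involves $\alpha$. The function $\bar p\,[p,y]_\alpha$ is $H$-invariant, so by $(*)$ the bracket is divisible by $p$. Thus $p$ divides $y\,\partial p$. Lemma~\ref{l_key}(a), applied to the prime factors of $p$ in $\CC[G]$, shows that $p$ and $\partial p$ are coprime. Hence $p$ divides $y$, and $y=p\bar p$.

So each $p\bar p$ is a basic covariant. Call a monomial in the charged elements \textit{reduced} if no $p\bar p$ divides it. Applying $(*)$ to $u\bar v$, we see that distinct reduced monomials $u,v$ have distinct characters. Therefore $A(G/H_0)=\bigoplus uA$, the sum being over the reduced monomials. Replace each basic covariant $p\bar p$ by the pair $p,\bar p$, or by $p$ alone if $p=\bar p$. We obtain free generators of $A(G/H_0)$.

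If $H$ is connected, then $H_0=H_1$ and $p\ne\bar p$ for charged $p$. Since the reduced monomials have distinct characters, the condition in (b) holds. Its sufficiency is clear.

For arbitrary $H$, we repeat the passage from $H$ to $H_0$, which does not change $H_1$, until $H$ has no nontrivial characters. By Lemma~\ref{l_loc}, the smooth variety $G/H$ has a dense open subset with abelian fundamental group. So $H/H^0\simeq\pi_1(G/H)$ is abelian, and hence trivial. Then $H=H_1$, which proves~(a).\qed

\section{The spaces in the table}\label{s_tab}

A covariant of fundamental weight is prime. So in rows 1, 2, 4 and 7--10, Theorem~\ref{th_crit} only requires us to find the listed covariants and compare their number with $D=\dim G/H-\dim G/P_\kappa$. Put $[a]=1+t^2+\dots+t^{2a}$. This is the Poincar\'e polynomial of the $\Sp_{2a}$-invariants in $\Lambda\CC^{2a}$.

\textit{Rows} 1, 8, 9, 10. The modules marked $[2]$ are the tautological module and its dual in row~1, and have dimensions $9$ and $16$ in row~8, $26$ in row~9, and $27$ in row~10. Each contains two independent $H$-fixed vectors. The brackets of these pairs give the other listed covariants, except that $\om_2$ in row~10 comes from the center of the Levi subgroup containing $H$. The values of $D$ are $(4n-4)-(4n-10)=6$, $22-16=6$, $24-21=3$, and $42-35=7$.

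\textit{Row} 2. Here $m(\om_j)$ is the coefficient of $t^j$ in $(1+t)^2[n]$, which is~$2$. We have $D=(2n+1)(n+3)-(2n+1)(n+1)=4n+2$.

\textit{Row} 4. We also allow $b=0$. Here $m(\om_j)$ is the coefficient of $t^j$ in $(1-t^2)(1+t)^2[a][b]$. Since $j\le2a+1$, it equals $2$ for $j\le2b+1$ and $1$ for $j=2b+2$. We have $\dim G/H=4(ab+a+b)+3$. The dimension of $G/P_\kappa$ is $4a(b+1)$ for $a>b$ and $(2b+1)^2$ for $a=b$. So $D$ is $4b+3$ or $4b+2$, as required.

\textit{Row} 7. The group $\SL_n$ preserves a symplectic form on $\CC^n\oplus(\CC^n)^*$. As in row~2, this gives $m(\om_j)\ge2$ for $j<n$. Each half-spin module restricts to $\Lambda\CC^n$, which has two independent invariants. We have $D=(n+1)(n+2)-n(n+1)=2n+2$.

\textit{Rows} 3, 5, 6, 11. In rows 2 and 4 the group $H$ is centralized by a copy of $\SL_2$. It acts on $A_{\om_j}$ as on $\CC^2$ for the odd $j$ that occur, and trivially for even $j$. Its invariants in row~2 with $n=2$, and in row~4 with $b=1,2$, are the algebras of rows 3, 5, 6. For row~11 we take its invariants in the tensor product of the algebras of row~4 with $b=1$ and $b=0$. The $\SL_2$-invariants of $k$ vectors in $\CC^2$ are generated by the pairwise determinants, and form a free algebra if and only if $k\le3$. In our cases $k\le3$.

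This proves the `if' part of Theorem~\ref{th_main}.

\section{The case of simple groups}\label{s_simple}

\begin{proposition}\label{p_simple}
Let $G$ be simple, $H$ connected and semisimple, and $A(G/H)$ free. Then $G/H$ is of spherical type or appears in rows \textup{1--10}.
\end{proposition}

\begin{proof}
Spaces of spherical type are recognized from Kr\"amer's list~\cite{Kr}. For $G=\SL_2$ there is nothing to prove.

We use the classification of compact groups transitive on spheres \cite{MS}, \cite{Bo} in the following form. If the $H$-invariants of an orthogonal module $Q$ are generated by its quadratic form, then $H$ acts on $Q$ as one of the groups
\begin{equation}\label{e_sph}
\begin{gathered}
\SO(Q);\qquad \SL(W),\ \Sp(W)\ \text{ on }W\oplus W^*;\\
\Sp(W)\cdot\SL_2\ \text{ on }W\otimes\CC^2;\qquad
\mathsf G_2,\ \Spin_7,\ \Spin_9\ \text{ on }\CC^7,\ \CC^8,\ \CC^{16}.
\end{gathered}
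\end{equation}
In particular, if $\CC[W\oplus W^*]^H$ is generated by the pairing, then $H$ acts on $W$ as $\SL(W)$ or $\Sp(W)$.

For classical $G$, write the tautological module as $V=V^H\oplus V'$. Then $t=\dim V^H\le2$.

\textit{Case} 1. $G=\SL_n$, $n\ge3$. The sum of the modules $V(a\om_1+b\om_{n-1})$ is the quotient of $\CC[V\oplus V^*]$ by the pairing. So $\CC[V\oplus V^*]^H$ is generated by the pairing and by lifts of the basic covariants of weights $a\om_1+b\om_{n-1}$. Put $k=\dim\End_HV'$. Since $m(\theta)=t^2+k-1$, exactly $k-1$ basic covariants have weight $\theta=\om_1+\om_{n-1}$. Proposition~\ref{p_rules} gives $k\le2$ and $t+k\le3$.

If $t=0$ and $k=1$, then $V$ is irreducible, and \eqref{e_dim} gives $\dim H\ge\binom n2-(n-3)$. A nonsimple $H$ lies in $\SL_a\cdot\SL_b$ with $ab=n$, and the bound forces $H=\SO_4$. For simple $H$, the dimensions of the smallest irreducible representations leave only $\SL_n$, $\Sp_n$, $\SO_n$. All these subgroups are spherical.

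Let $t+k\ge2$. Then no basic covariant has degree $2$ at $\alpha_1$ or $\alpha_{n-1}$. Hence $\CC[V'\oplus V'^*]^H$ is generated in bidegree $(1,1)$, and $H$ acts on each irreducible summand of $V'$ as $\SL$ or $\Sp$. For $k=1$ we obtain spaces of spherical type and rows 1,~2. For $k=2$ we have $V'=V_1\oplus V_2$ with $V_2\not\simeq V_1,V_1^*$, so $H$ is the product of its images in $\SL(V_1)$ and $\SL(V_2)$.

$1^\circ$. $k=2$, $t=1$. The weights $\om_1$ and $\theta$ saturate $\alpha_1$, so $m(\om_1+\om_{n-2})=m(\om_{n-2})$. On the other hand, $\Hom(\Lambda^2V,V)=V(\om_1+\om_{n-2})\oplus V^*$. The $H$-maps $\Lambda^2V\to V^H$ and $V^H\wedge V_i\to V_i$ show that $m(\om_1+\om_{n-2})+1\ge m(\om_{n-2})+2$, a contradiction.

$2^\circ$. $k=2$, $t=0$. If both factors of $H$ are special linear, the space is of spherical type. Otherwise we may assume that $V_1$ is symplectic and $\dim V_1\ge4$, so $n\ge6$. Let $\eta_i\in\Lambda^2V_i$ be the invariant bivector, when it exists. The submodules $\eta_1\wedge V_1$, $\eta_1\wedge V_2$, and possibly $\eta_2\wedge V_1$ show that $\dim\Hom_H(V,\Lambda^3V)>\dim(\Lambda^2V)^H$. Hence $m(\om_3+\om_{n-1})>0$. As $t=0$, this weight and its dual $\om_1+\om_{n-3}$ are weights of basic covariants. The bracket of the covariants of weights $\theta$ and $\om_1+\om_{n-3}$ has weight $\om_2+\om_{n-3}+\om_{n-1}$. By Proposition~\ref{p_rules}(b) it is divisible by the covariant of weight $\om_3+\om_{n-1}$. Thus $n=6$, which is row~3.

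\textit{Case} 2. $G=\Sp_{2n}$, $n\ge2$. The algebra $\CC[V]^H=\bigoplus_kA_{k\om_1}$ is generated either by linear forms or by one quadratic form.

$1^\circ$. Suppose it is generated by linear forms, so $\CC[V']^H=\CC$. Then the irreducible summands of $V'$ are symplectic and pairwise nonisomorphic. If $\lambda$ is the highest weight of a summand, then $2\lambda$ is a root of $H$; otherwise the sum of a highest and a lowest vector would have a closed orbit, by the Kempf--Ness criterion. So $H$ is a product of symplectic groups acting on their own blocks. If there are $k$ blocks, counting $V^H$ when it is nonzero, then $m(\om_2)=k-1$ and so $k\le3$.

For $k\le2$ the space is of spherical type. For $k=3$ and $t=2$ it is row~4. It remains to consider $H=\Sp_{2a}\times\Sp_{2b}\times\Sp_{2c}$ with $a\ge b\ge c\ge1$ and $t=0$. If $c\ge2$, then $m(\om_4)=3$. If $c=1$, then by \S\,\ref{s_tab} the algebra $A$ is a polynomial ring over the $\SL_2$-invariants of $b+1$ vectors. Hence $b\le2$, giving rows 5 and~6.

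$2^\circ$. Suppose the generator is quadratic. Then every covariant has even $\alpha_1$-degree. The connected centralizer of $H$ is a one-dimensional torus, which yields a decomposition $V=W\oplus W^*\oplus V''$. Here $\dim W\ge2$, and $H$ acts on $W$ as $\SL(W)$ or $\Sp(W)$. For $n\ge3$, the module $\Lambda^2V(\om_2)=V(\om_1+\om_3)\oplus V(2\om_1)$ has only one $H$-invariant up to scalars. Since $V(\om_2)\supset M\oplus M^*$ with $M=\Lambda^2W\oplus(W\otimes V'')$, the module $M$ is irreducible. Thus $V''=0$ and $H=\SL_n$, as is also true for $n=2$. This space is of spherical type.

\textit{Case} 3. $G=\Spin_n$, $n\ge7$. Let $q$ be the quadratic form. Since $\CC[V]^H/(q)=\bigoplus_kA_{k\om_1}$, the algebra $\CC[V]^H$ is generated by $q$ together with either linear forms or one more quadratic form.

$1^\circ$. In the first situation the action on $V'$ appears in \eqref{e_sph}. For $\Sp(W)$ we have $m(\om_2)\ge3$. The group $\Spin_9$ violates \eqref{e_dim}. The group $\Sp_{2k}\cdot\SL_2$, $k\ge2$, has dimension $2k^2+k+3$. For $t=0,1,2$, inequality \eqref{e_dim} requires at least $4k^2-4k+2$, $4k^2-2k+\frac32$, $4k^2-1$, respectively. So $k=2$ and $t=0$, a spherical case. All the other possibilities are of spherical type, except for $\SL(W)$ and $\mathsf G_2$ with $t=2$. These are rows 7 and~8.

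$2^\circ$. In the second situation every covariant has even $\alpha_1$-degree. Passing to a compact form, we get an orthogonal decomposition $V=V_1\oplus V_2$ with $\dim V_i\ge3$, where both actions appear in \eqref{e_sph}. Assume that the image of $H$ is not the spherical subgroup $\SO(V_1)\times\SO(V_2)$. Then there is a nonzero invariant $\xi\in\Lambda^aV_1\otimes\Lambda^bV_2$ with
$$
a<\dim V_1,\qquad b<\dim V_2,\qquad 2\le j:=a+b\le n-3 .
$$
Indeed, each proper subgroup of $\SO(Q)$ in \eqref{e_sph} fixes an exterior form of degree $2$, $3$, $4$, or $8$ that is smaller than $\dim Q$. If both projections of $H$ are surjective, then $\mathfrak{so}(V_1)$ and $\mathfrak{so}(V_2)$ have a common $H$-submodule, and we take $a=b=2$.

The $G$-module $\Hom(V,\Lambda^{j+1}V)$ is the sum of $\Lambda^jV$, $\Lambda^{j+2}V$, and one or two simple modules whose highest weights have $\alpha_1$-degree~$1$. The latter have no $H$-invariants. Writing $v_2$ for the projection of $v$ to $V_2$, we therefore have
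$$
v_2\wedge\xi=v\wedge\zeta+\iota_v\zeta'\qquad(v\in V)
$$
for some $\zeta\in\Lambda^jV$ and $\zeta'\in\Lambda^{j+2}V$. Multiplying by $v$ and summing over orthonormal bases of $V_1$ and $V_2$ gives $\zeta'=0$. Then $V_1\wedge\zeta=0$, so $\zeta$ is divisible by the volume element of $V_1$. Comparing the components of bidegree $(a,b+1)$ gives $V_2\wedge\xi=0$. This is impossible since $b<\dim V_2$.

\textit{Case} 4. $G$ is exceptional. By Dynkin's classification~\cite{Dy1}, the proper connected semisimple subgroups of dimension at least $\dim U-\rk G$ are as follows:
$$
\begin{array}{c|c|l|l}
G&\text{bound}&\text{spherical type}&\text{others}\\ \hline
\mathsf G_2&4&\mathsf A_2,\ \mathsf A_1\mathsf A_1&\\
\mathsf F_4&20&\mathsf B_4,\ \mathsf C_3\mathsf A_1&\mathsf D_4,\ \mathsf B_3,\ \mathsf C_3\\
\mathsf E_6&30&\mathsf F_4,\ \mathsf D_5,\ \mathsf A_5\mathsf A_1,\ \mathsf C_4&\mathsf B_4,\ \mathsf A_5\\
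\mathsf E_7&56&\mathsf E_6,\ \mathsf D_6\mathsf A_1,\ \mathsf A_7&\mathsf D_6,\ \mathsf B_5\mathsf A_1\\
\mathsf E_8&112&\mathsf E_7\mathsf A_1,\ \mathsf D_8&\mathsf E_7
\end{array}
$$
In the last column, $\mathsf C_3$, $\mathsf A_5$, $\mathsf D_6$, $\mathsf E_7$ have $m(\theta)=3$, and $\theta$ is fundamental. For $\mathsf B_3$ we have $m(\om_4)=3$. The subgroup $\mathsf B_5\mathsf A_1$ has dimension $58$ and contains the center of $\mathsf E_7$. So $m(\om_2)=m(\om_5)=m(\om_7)=0$, and \eqref{e_dim} would require dimension at least $59$. The two remaining subgroups give rows 9 and~10.
\end{proof}

\section{The case of nonsimple groups}\label{s_nonsimple}

The algebra of covariants of a direct product is free if and only if those of the factors are. So the next proposition completes the proof of Theorem~\ref{th_main}.

\begin{proposition}\label{p_nonsimple}
Let $G$ be nonsimple, $H$ connected and semisimple, and $A=A(G/H)$ free. If $G/H$ is not a direct product, then it is of spherical type or appears in row~\textup{11}.
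\end{proposition}

\begin{proof}
Let $G_1,\dots,G_s$ be the simple factors of $G$ and let $H_i$ be the projection of $H$ to $G_i$. By \S\,\ref{s_not}, projecting $H$ to any product of factors again gives a free algebra of covariants. In particular, $G_i/H_i$ is described by Proposition~\ref{p_simple}.

A simple factor of $H$ is a \textit{link} if it projects nontrivially to at least two of the $G_i$, which we call \textit{attached} to it. Write $H_i=N_iK_i$, where $K_i$ is the image of the links and $N_i\subset H$ is the product of the remaining factors of $H_i$. Each $K_i$ is nontrivial. Spaces of spherical type are recognized from \cite[Table~1]{Av1}.

\textit{Step} 1. \textit{Three restrictions.} Fix $i$. Let $\overline G$ be the product of the other factors, $\overline H$ the projection of $H$ to it, and $R$ the algebra of covariants of $\overline G$ acting on itself. Put $\overline A=R^{H}=A(\overline G/\overline H)$. For a dominant weight $\lambda$ of $G_i$, consider
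$$
M_\lambda=\bigoplus\nolimits_\nu A_{\lambda+\nu}=\Hom_H(V(\lambda),R),
$$
where $\nu$ runs over the dominant weights of $\overline G$. This is a free $\overline A$-module. Its basis consists of the monomials of $G_i$-weight $\lambda$ in the basic covariants outside $\overline A$. By Proposition~\ref{p_rules}(a),
\begin{equation}\label{e_rank}
\rk M_\lambda\le\prod\nolimits_\alpha(\langle\lambda,\alpha^\vee\rangle+1).
\end{equation}
Each irreducible $H$-summand $E\subset V(\lambda)$ gives a direct summand $\Hom_H(E,R)$ of $M_\lambda$, which is again free. It is nonzero whenever $N_i$ and the center of $H$ act trivially on $E$, because $R$ contains every irreducible $\overline H$-module. We draw three conclusions.

(i) \textit{If all the roots involved in $\lambda$ are saturated for $G_i/H_i$, then $K_i$ acts trivially on $V(\lambda)^{N_i}$.} Indeed, $\rk M_{k\lambda}=m(k\lambda)$ for all $k$, so only trivial summands contribute. But a suitable Cartan power of a nontrivial summand of $V(\lambda)^{N_i}$ would contribute. In particular, since $\mathfrak k_i\subset\mathfrak g_i^{N_i}$, the weight $\theta$ involves an unsaturated root.

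(ii) \textit{If $N_i$ is trivial, then the numbers of positive roots of $G_i$ and $H_i$ differ by at most $\rk G_i$.} Let $Z$ be the center of $H_i$. By \eqref{e_rank}, the algebra $\bigoplus_\lambda V(\lambda)^{ZU_{H_i}}$ has Krull dimension at most $2\rk G_i$. This dimension is also at least $\dim G_i/U_{G_i}-\dim U_{H_i}$.

(iii) For a nontrivial irreducible $H$-module $E$, let $d_j(E)$ be the largest number of dominant weights $\nu$ of $G_j$ such that $E\subset V(\nu)$ and no two of them involve a common root. Then $\Hom_H(E,R)$ needs at least $\sum_{j\ne i}d_j(E)$ generators. Let $\om$ be a fundamental weight of $G_i$ involved in $k_i(\om)$ basic covariants of $G_i/H_i$. Counting the basic covariants of $G/H$ that involve $\om$, we get
\begin{equation}\label{e_count}
k_i(\om)+\sum_E\sum_{j\ne i}d_j(E)\le2,
\end{equation}
where $E$ runs over the nontrivial irreducible summands of $V(\om)$.

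\textit{Step} 2. \textit{The possible factors.} Suppose that $N_i$ is trivial and $H_i\ne G_i$. Among the pairs of Proposition~\ref{p_simple}, condition (ii) leaves $\SL_q\subset\SL_{q+1}$, $\Spin_q\subset\Spin_{q+1}$, $\mathsf G_2\subset\Spin_7$, and $\SO_3\subset\SL_3$. The last pair is excluded by~(i).

If $N_i$ is nontrivial, then $H_i$ is not simple. Condition (i) with $\lambda=\theta$ excludes rows 3, 4,~6. It also excludes $\Spin_p\cdot\Spin_q\subset\Spin_{p+q}$ with $p,q\ge3$, and the nonsimple subgroups of exceptional groups. Indeed, for these symmetric pairs $2\om$ is a basic weight for each $\om$ involved in $\theta$ (see~\cite{Kr}). In row~5, condition (i) with $\lambda=\om_2$ forces $K_i$ to be a single factor $\SL_2$. We are left with the following types:
$$
\begin{array}{c|l|l|l|l}
\text{type}&G_i&N_i&K_i&\\ \hline
\text{a}&K&1&K&\\
\text{b}&\SL_{p+q}&\SL_p&\SL_q&p\ge1,\ q\ge2\\
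\text{c}&\Sp_{2p+2q}&\Sp_{2p}&\Sp_{2q}&p,q\ge1\\
\text{d}&\Spin_{q+1}&1&\Spin_q&q\ge4\\
\text{e}&\Spin_7&1&\mathsf G_2&\\
\text{f}&\Sp_{2n}&\Sp_{2n-4}\times\SL_2&\SL_2&n\ge3
\end{array}
$$

\textit{Step} 3. \textit{Some link $K$ has rank at least $2$.} A factor attached to $K$ is attached to no other link, so all the $G_i$ are attached to $K$. Type~e contradicts \eqref{e_count}, because $\CC^7$ occurs in all three fundamental modules of $\Spin_7$. If all factors have type~a, then \eqref{e_dim} for $K^3/K$ forces $s=2$, and the space is spherical.

For a factor $G_i$ of type b or d put $E_i=\CC^q$, and for type~c let $E_i$ be the nontrivial summand of $\Lambda^2\CC^{2q}$. Apply \eqref{e_count} to the tautological module in types b and d, and to $V(\om_2)$ in type~c. In each case $k_i(\om)\ge1$, so
\begin{equation}\label{e_one}
\textstyle\sum_{j\ne i}d_j(E_i)\le1 .
\end{equation}

If $G_j$ has type b, then $\Lambda^k\CC^q$ occurs in $V(\om_k)$ and $V(\om_{k+p})$. So $d_j(E)\ge2$ for every fundamental $K$-module $E$. If $G_j$ has type c or d, then $d_j(E_j)\ge2$. For type~d, use the tautological and adjoint modules. For type~c, the module $V(\om_2)$ contains $E_j\oplus\CC$. Hence $E_j$ occurs in $\Lambda^2V(\om_2)=V(\om_1+\om_3)\oplus\mathfrak g_j$, but it does not occur in $\mathfrak g_j$.

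Two factors of types c or d have $E_i\simeq E_j$, unless $K=\Spin_8$ and the embeddings differ by triality. In that case \eqref{e_count} fails for the spin module of $G_i$: one of its summands is $E_j$, and the other also has $d_j\ge1$. So by \eqref{e_one} at most one factor is not of type~a. Each factor of type~a contributes at least $1$ to \eqref{e_one}, whence $G=G_i\times K$.

For type b with $p\ge2$, the weights \eqref{e_t1} are basic, up to a diagram automorphism of~$K$. For type c with $q\ge3$, the weights \eqref{e_t2} are basic, since $V(\om_3)^{N_i}\simeq\Lambda^3\CC^{2q}$. Both cases are impossible. Type~b with $p=1$, type~c with $q=2$, and type~d give spaces of spherical type.

\textit{Step} 4. \textit{All links have rank $1$.} Call a factor \textit{small} if it has type a or c. Let $E=\CC^2$ be the tautological module of a link. For a small factor attached to it, $d_j(E)\ge1$. For a factor of type b or f, we have $d_j(E)\ge2$ and $k_j(\om_1)\ge1$.

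If type d does not occur, there is only one link. By \eqref{e_count}, either there are two or three factors, all small, or there is one small factor and one factor of type b or~f. Type~f gives row~11, and the other spaces are of spherical type.

Suppose that a factor has type d, so it is $\Sp_4$ with two links. Apply \eqref{e_count} to its four-dimensional module. We find that each of these links has exactly one other attached factor, which is small or of type~d. If both of these neighbors are small, the space is spherical.

Otherwise, denote the fundamental weights of our factor by $\ph_i$ and those of a neighbor of type~d by $\om_i$, both factors being regarded as $\Sp_4$. The two neighbors are distinct, since by Proposition~\ref{p_rules}(b) there cannot be two basic covariants of weight $\om_1+\ph_1$. Let $\psi_i$ be the weights of the second neighbor. The bracket of the basic covariants of weights $\om_1+\ph_1$ and $\ph_1+\psi_1$ has weight $\om_1+\ph_2+\psi_1$. It is divisible by the other basic covariant involving $\om_1$, which comes from the second link of the first neighbor. So the two neighbors are linked, and $G/H=(\Sp_4)^3/(\SL_2)^3$. Now \eqref{e_dim} reads $9\ge12-\frac32$, a contradiction.
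\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor_br}}]
Let $\widetilde H$ be the simply connected cover of the derived subgroup of $H$. The branching algebra is $A((G\times\widetilde H)/\widetilde H)$, and we may assume that this space is not a direct product. If $\widetilde H$ is trivial, \eqref{e_dim} gives $G=\SL_2$. Otherwise every factor of $\widetilde H$ is a link. The spaces found in Steps 3 and 4 with all $N_i$ trivial are $(K\times K)/K$, $(\SL_{n+1}\times\SL_n)/\SL_n$, and $(\Spin_{n+1}\times\Spin_n)/\Spin_n$. Conversely, all these spaces are of spherical type.
\end{proof}

\section{The case of linear actions}\label{s_mod}

We now prove Theorem~\ref{th_mod}. Since $V^*$ differs from $V$ by an automorphism of $G$, we work with $A=S(V)^U$.

We first treat the exceptional module. As a $\GL_4$-module, $S(\Lambda^2\CC^4\oplus\CC^4)$ contains every irreducible polynomial representation once. By Pieri's rule, the highest vectors of weight $(\lambda_1,\dots,\lambda_4)$ in $S(\Lambda^2\CC^4\oplus\CC^4\oplus\CC^4)$ therefore form a space of dimension $\prod_{k=1}^4(\lambda_k-\lambda_{k+1}+1)$, where $\lambda_5=0$. Take bases of the four planes corresponding to $\Lambda^k\CC^4$. The two elements with $k=4$ are $\SL_4$-invariants of bidegrees $(2,0)$ and $(1,2)$ in the bivector and the vectors. The other six are prime. By Lemma~\ref{l_indep}, all eight are algebraically independent, so by the dimension count they generate the algebra of covariants of $\SL_4$. The group $\SL_2$ acts on their span as on two copies of $\CC^2$ plus a trivial module. Hence $A$ is free.

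Conversely, let $V$ be indecomposable with $A$ free, and let $G$ be nonsimple. We take the basic covariants homogeneous in each irreducible summand. Then the basic covariants of a sum of some of the summands are among those of~$V$.

\textit{Step} 1. Some irreducible summand is an outer tensor product $V_0=V_1\otimes V_2$ of nontrivial modules. Let $x$ be its highest vector. Every component of $S^2V_1\otimes S^2V_2$ except the one containing $x^2$ gives a basic covariant. By Proposition~\ref{p_rules}(a), both $S^2V_i$ are irreducible. Hence $G$ acts on $V_i$ as $\SL(V_i)$ or $\Sp(V_i)$, see~\cite{Dy2}. So $V_0=\CC^m\otimes\CC^n$ is acted on by exactly two simple factors $G_1,G_2$. We call such a summand an \textit{edge}, and we regard $\Sp_2$ as $\SL_2$.

If both factors are symplectic, the cubic covariant $v\mapsto vv^\top v$, where $v^\top$ is the adjoint matrix, gives a second basic covariant of weight $\om_1+\ph_1$. This is impossible. For $\SL_m\times\Sp_n$ with $m\ge3$, the components of $\Lambda^3\CC^m\otimes\Lambda^3\CC^n$ give basic covariants, as the grading by $\GL_m$-weights shows. Thus $\ph_1$ is saturated for $V_0$. If $m\ge4$ and $n\ge6$, we get the forbidden triple~\eqref{e_t2}. All other edges are of spherical type~\cite{Ka}.

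\textit{Step} 2. No second edge $V_0'$ has the same pair of factors. Indeed, $V_0'\not\simeq V_0$ by Proposition~\ref{p_rules}(b). So we may assume that $G_1=\SL_m$, $m\ge3$, and $V_0'=(\CC^m)^*\otimes E$. The non-Cartan components of $V_0\otimes V_0'$ give basic covariants. If $E\simeq\CC^n$, one of them has weight $2\ph_1$, contrary to Proposition~\ref{p_rules}(a). Otherwise we get the triple~\eqref{e_t1}.

\textit{Step} 3. Suppose that $V$ is reducible. Then we can choose the edge $V_0$ and the order of its factors so that $G_1$ acts nontrivially on another summand. Let $W$ be the sum of all such other summands. By Step~2, $G_2$ acts trivially on $W$.

The covariants of $V_0\oplus W$ linear in $V_0$ form the free $S(W)^U$-module $(\CC^m\otimes S(W))^U$. It has a basis of basic covariants involving $\ph_1$, so its rank is at most~$2$. Let $f\in S(W)$ be a covariant of $G_1$-weight $\lambda\ne0$. The components of $\CC^m\otimes V(\lambda)$ give elements of this module with leading terms $v\otimes f$, for distinct weight vectors $v\in\CC^m$. By triangularity they are linearly independent over $S(W)$. By Pieri's rule there are at least two of them. There are exactly two only if $\lambda$ is a multiple of a fundamental weight, which must be the last one if $G_1$ is symplectic.

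So the basis consists of $x$ and one more element $x'$, of positive degree in $W$. By Proposition~\ref{p_rules}(b), $\om_1$ is saturated for $V_0\oplus W$. If $G_2$ acted nontrivially on another summand, the same argument would produce a third basic covariant involving $\om_1$. Hence $G_2$ acts only on $V_0$. This applies to every edge at $G_1$, so $V=V_0\oplus W$.

\textit{Step} 4. If $m=2$, Proposition~\ref{p_rules}(a) shows that $W$ is a single edge or $\CC^2$. These modules $V$ are of spherical type \cite{BR}, \cite{Le}.

Let $m\ge3$. The existence of $x'$ and Step~1 give $G_2=\SL_n$. By Step~3, the $G_1$-weights of all covariants of $W$ are multiples of one $\om_k$. Hence $W$ is irreducible, for otherwise the bracket of two highest vectors would involve a neighboring weight. Looking at $S^2W$, we see that $W$ is not an edge. The Hessian $h_{\alpha_k}$ excludes $W=V(2\om_k)$, so $W=V(\om_k)$. Now $S^2W$ contains $V(\om_{k-2}+\om_{k+2})$ for $G_1=\SL_m$ and $2\le k\le m-2$, and it contains $V(2\om_{k-2})$ for $G_1=\Sp_{2k}$. Here $\om_0=\om_m=0$. Three possibilities remain.

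$1^\circ$. $G_1=\SL_m$ and $W=\CC^m$ or $(\CC^m)^*$. Then $V$ is of spherical type \cite{BR}, \cite{Le}.

$2^\circ$. $G_1=\Sp_4$ and $W=\CC^5$. Then $x$ and $x'$ both have weight $\om_1+\ph_1$, which is impossible.

$3^\circ$. $G_1=\SL_4$ and $W=\Lambda^2\CC^4$. Then $x'$ has weight $\om_3+\ph_1$. If $n\ge3$, a minor of order $3$ in $S(V_0)$ is a second basic covariant involving $\om_3$. It would have to divide the bracket of $x'$ and $x$, which has degree $2$ in $V_0$. So $n=2$, and $V$ is the exceptional module.\qed

\end{document}
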